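\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{A Short Proof that 1-Planar Graphs\\ Have Small Book Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{book embedding} orders the vertices of a graph and distributes its
edges over \emph{pages} so that no two edges on one page have alternating
ends. A \emph{1-planar} graph has a drawing with at most one crossing on
every edge. Alam, Brandenburg and Kobourov gave book embeddings on 16 pages
for 1-planar graphs, and on 12 pages for the 3-connected ones. We give a
short, self-contained proof that 12 pages suffice for all 1-planar graphs.
It is a single induction on discs, and it yields a linear time algorithm
when a 1-planar embedding is given. Two small changes reduce the number of
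pages to 10, which matches the best known bound.
\end{abstract}

\section{Introduction}

A $k$-page book embedding of a graph consists of a linear order of the
vertices and an assignment of the edges to $k$ pages, such that no page holds
two edges $ab$ and $cd$ with $a<c<b<d$. The least such $k$ is the \emph{book
thickness} of the graph~\cite{BK79}. Yannakakis~\cite{Yan89} showed that
planar graphs have book thickness at most four, and this is
tight~\cite{BKK20,Yan20}.

The 1-planar graphs were introduced by Ringel~\cite{Rin65}. Bekos
\textit{et al.}~\cite{BBKR17} gave the first constant bound on their book
thickness, namely 39. Alam, Brandenburg and Kobourov~\cite{ABK15} lowered it
to 16, and to 12 for 3-connected graphs, with a linear time algorithm. A
constant bound also follows from work on framed graphs~\cite{BDG24}.
Brandenburg obtained 11 pages from a result on map graphs~\cite{Bra20} and
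then 10 pages~\cite{Bra23}; the latter paper also reports gaps
in~\cite{ABK15}. All these proofs use the peeling technique of
Heath~\cite{Hea84} and Yannakakis. They cut the graph into levels and lay out
two consecutive levels at a time. The inner level is a forest of blocks, and
most of the effort goes into the crossed edges that run between different
blocks and into separation pairs.

In this paper we prove that every 1-planar graph has a 12-page book embedding,
computable in linear time from a 1-planar embedding. This contains both bounds
of~\cite{ABK15}. We take a disc bounded by a path and one more vertex, remove
one ring of triangles from it, and are left with smaller discs of the same
kind. At most two edges cross the boundary of such a disc, and the induction
hypothesis simply keeps a page clear for each of them. The edges to be added in
one step then form a star and three nested families, apart from some short
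edges. The proof needs no levels, no block trees and no theorem on book
embeddings of planar graphs. Separation pairs appear only as parallel edges
and cost no pages. The proof is complete at the end of
Section~\ref{sec:main}. Section~\ref{sec:ten} shows that it also gives
Brandenburg's bound of 10.

Several ingredients come from earlier work. Our \emph{core} is a block in the
sense of Yannakakis~\cite{Yan89}. Placing it in reverse order after its first
outer neighbor, separating backward from forward edges, and reusing pages
inside it are ideas of his 5-page algorithm. Surrounding each crossing by a
quadrangle goes back to Ringel~\cite{Rin65}, and we allow parallel edges for
this purpose as in~\cite{Bra23}. Rules similar to ours for choosing one edge of
a crossing pair occur in~\cite{ABK15,BBKR17}. Placing the part cut off by a
separation pair next to one vertex of the pair occurs in~\cite{ABK15,Bra23}.
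Reserving a page for the edges of one vertex is familiar from book embeddings
of $k$-trees~\cite{GH01}. Our contribution is the inductive statement,
Lemma~\ref{lem:region}, and its proof.

\section{Preliminaries}

We allow parallel edges but no loops. Edges that cross in a drawing are assumed
to have no common end, since such a crossing is removed by exchanging the two
initial segments. The \emph{skeleton} of a 1-planar embedding is the plane graph
of its uncrossed edges. A \emph{kite} is a face of the skeleton that is bounded
by a 4-cycle and contains exactly its two crossing diagonals. An embedded
1-planar multigraph is \emph{normal} if
\begin{itemize}
\item every face of the skeleton is a triangle or a kite, and the outer face is
a triangle;
\item no crossed edge is parallel to another edge.
\end{itemize}

\begin{lemma}\label{lem:normal}
Every connected simple 1-planar graph with $n\ge2$ vertices is a subgraph of a
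normal multigraph of size $O(n)$, which can be computed in linear time from a
1-planar embedding.
\end{lemma}
\begin{proof}
For each pair of crossing edges $ac$, $bd$, draw four new uncrossed edges $ab$,
$bc$, $cd$, $da$ close to them, even if such edges exist already. This puts the
pair in a kite, and the skeleton is now connected. Into every other face of the
skeleton insert a new vertex and join it to all corners of the face. Finally, as
long as some crossed edge has a parallel edge, delete the crossed edge. The
parallel edge is new, hence uncrossed, and takes its role; the kite becomes two
triangles. The input has $O(n)$ edges~\cite{PT97} and parallel edges are found
by bucket sorting, so all steps take linear time.
\end{proof}

Given a vertex order, an edge \emph{spans} the vertices strictly between its
ends. A vertex is \emph{exposed} on a page if no edge of that page spans it. Two
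edges on the same page \emph{conflict} if their ends alternate. In that case
they have no common end, and each spans an end of the other.

\section{Book Embeddings of 1-Planar Graphs}\label{sec:main}

Fix a normal multigraph $G$ and 12 pages. A \emph{region}
$D=(x;a_0,\dots,a_m)$, $m\ge0$, is the closed disc bounded by a cycle
$x,a_0,\dots,a_m$ of $G$ in which the edges of the path $A=a_0,\dots,a_m$ are
uncrossed. We call $x$ the \emph{apex}, $A$ the \emph{base}, and the boundary
edges $xa_0$ and $xa_m$ the \emph{first} and the \emph{last side}. For $m=0$ the
sides are parallel edges. We also admit a single edge $xa_0$ as a \emph{trivial}
region. Let $G_D$ consist of the vertices and edges of $G$ that lie entirely in
$D$.

The sides may be crossed. If the first side of a nontrivial region $D$ is
crossed, then half of its kite is a triangle in $D$, and we write $u(D)$ for the
third vertex of this triangle. Thus the crossing edge enters $D$ and ends at
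$u(D)$. In the same way, a crossed last side defines a vertex $w(D)$.

We embed $G_D-x$ so that the edges at $x$ and the two entering edges can be
added afterwards. The pages for this are prescribed by a \emph{request}
$(F;p,p_x,p_u,p_w)$. Here $F$ is a set of at most five pages, and
$p,p_x,p_u,p_w$ are pages subject only to
\[
p\notin F\cup\{p_x,p_u,p_w\}.
\]
If $u(D)$ or $w(D)$ does not exist, statements about it are void and its page
may be omitted.

\subsection{Drawing Regions}

This subsection is devoted to the following lemma.

\begin{lemma}\label{lem:region}
For every region $D=(x;a_0,\dots,a_m)$ and every request $(F;p,p_x,p_u,p_w)$,
the graph $G_D-x$ has a 12-page book embedding with these properties.
\begin{description}
\item[(I1)] The vertices $a_0,\dots,a_m$ appear in this order, $a_0$ is the
first vertex, and if $m\ge1$ then $a_m$ is the last vertex.
\item[(I2)] All edges at $a_0$ are on page $p$.
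\item[(I3)] No edge on a page of $F$ spans or is incident to a vertex of $A$.
\item[(I4)] The neighbors of $x$ in $G_D$ are exposed on $p_x$, the vertex
$u(D)$ is exposed on $p_u$, and the vertex $w(D)$ is exposed on $p_w$.
\end{description}
\end{lemma}

We use induction on the number of edges of $G_D$. A trivial region gives the
single vertex $a_0$, so let $D$ be nontrivial. Every region to which we apply
induction lies in $D$ and misses a side of $D$.

The request names at most nine pages. Let $L$, $M$, $R$ be three other pages.
Note that \emph{edges on $p$, $L$, $M$, $R$ never violate (I3) or (I4)}.

In each kite that lies in $D$ and has a vertex on $A$, choose a diagonal with an
end on $A$; if the kite contains $a_0$, choose the diagonal at $a_0$. Let $T$ be
the plane graph formed by these diagonals, the two sides, and the uncrossed edges
in $D$. Every inner face of $T$ that meets $A$ is a triangle, and every crossed
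edge that belongs to $T$ has an end on $A$. Let $t_1$ be the triangle of $T$ in
$D$ on the first side. There are three cases.

\medskip\noindent
\textbf{Case 1: $m\ge1$ and $D$ contains another edge parallel to the last side.}
Both parallel edges are uncrossed. They bound a region $D_2=(x;a_m)$, and the
rest of $D$ is a region $D_1=(x;a_0,\dots,a_m)$. Take an embedding $\Gamma_1$ for
$D_1$ with the given request, and $\Gamma_2$ for $D_2$ with the request
$(\emptyset;M,p_x)$. Insert the vertices of $\Gamma_2$ other than $a_m$ into
$\Gamma_1$ directly after $a_0$. All edges keep their pages.

For $\Gamma_2$ this moves $a_m$ from the first to the last position, which
creates no conflict. An edge of $\Gamma_1$ and an edge of $\Gamma_2$ can
alternate only if the former is at $a_0$ and the latter at $a_m$, and such edges
are on the different pages $p$ and $M$. No other edge spans a vertex that it did
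not span before. Hence (I1)--(I4) hold.

\medskip\noindent
\textbf{Case 2: Case 1 does not apply, and the third vertex of $t_1$ is a vertex
$a_h$ of $A$.}
Removing $t_1$ leaves the regions $D_1=(a_h;a_0,\dots,a_{h-1})$ and
$D_2=(x;a_h,\dots,a_m)$. If $h=m$, then $D_2$ is trivial. If $h<m$, then the edge
$xa_h$ of $t_1$ is uncrossed, since otherwise its kite would contain $a_0$ and we
would have chosen the other diagonal. An edge crossing $a_0a_h$ joins $x$ to
$u(D_1)$. So every edge of $G_D-x$ lies in $D_1$ or in $D_2$.

Take an embedding for $D_1$ with the request $(F;p,M,p_x)$, followed by one for
$D_2$ with the given request. It remains to add the edges of $D_1$ at $a_h$. Put
those that end at $a_0$ on $p$ and the others on $M$. Both ends of each added
edge were exposed on its page, and the added edges share $a_h$, so there is no
conflict. The neighbors of $x$ are $a_0$, $u(D_1)$ and its neighbors in $D_2$.
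Moreover $u(D)=a_h$, and $w(D)$ is $w(D_2)$ or $a_0$. Since no edge spans $a_0$
or $a_h$, (I1)--(I4) hold.

\medskip\noindent
\textbf{Case 3: Case 1 does not apply, and the third vertex of $t_1$ is not on
$A$.}
We cut $D$ as in Fig.~\ref{fig:ring}, then place the vertices, and then assign
the remaining edges to pages.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\coordinate (x) at (0,4);
\coordinate (a0) at (-5,0);
\coordinate (am) at (5,0);
\coordinate (b1) at (-0.6,0);
\coordinate (b3) at (3,0);
\coordinate (q1) at (-1.8,1.5);
\coordinate (q2) at (-0.6,1.5);
\coordinate (q3) at (0.8,1.6);
\draw[fill=black!10] (q1)--(a0)--(b1)--cycle;
\draw[fill=black!10] (q3)--(b1)--(b3)--cycle;
\draw[fill=black!10] (x)--(b3)--(am)--cycle;
\draw[fill=black!10] (q2) to[bend left=45] (b1) to[bend left=45] (q2);
\draw[fill=black!25] (x)--(q1)--(q2)--(q3)--cycle;
\draw (x)--(a0);
\draw[very thick] (a0)--(am);
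\foreach \v in {x,a0,am,b1,b3,q1,q2,q3} \fill (\v) circle (2pt);
\node[above] at (x) {$x$};
\node[below] at (a0) {$a_0=b_0$};
\node[below] at (b1) {$b_1=b_2$};
\node[below] at (b3) {$b_3$};
\node[below] at (am) {$b_4=a_m$};
\node at (-1.38,1.7) {$q_1$};
\node at (-0.6,1.75) {$q_2$};
\node at (0.48,1.8) {$q_3$};
\node at (-0.3,2.6) {$C$};
\node at (-2.3,0.5) {$D_1$};
\node at (-0.6,0.75) {\scriptsize $D_2$};
\node at (1,0.55) {$D_3$};
\node at (3.3,0.7) {$D_4$};
\node at (-2.1,1.85) {$t_1$};
\node at (-1.17,1.22) {$t_2$};
\node at (0.02,1.22) {$t_3$};
\node at (1.25,1.8) {$t_4$};
\end{tikzpicture}
\caption{Case 3 with $k=3$: the core $C$, the pockets $D_1$, $D_3$, $D_4$ and the
lens $D_2$. Edges passing through the white triangles are not shown.}
\label{fig:ring}
\end{figure}

\begin{lemma}\label{lem:ring}
In Case 3 there are distinct interior vertices $q_1,\dots,q_k$ of $D$, $k\ge1$,
and vertices $a_0=b_0,b_1,\dots,b_{k+1}=a_m$ in this order on $A$, possibly with
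repetitions, such that, with $q_0=q_{k+1}=x$, the region $D$ is divided into
\begin{itemize}
\item triangles $t_i=q_{i-1}q_ib_{i-1}$ of $T$, for $1\le i\le k+1$;
\item regions $D_i$ with apex $q_i$ whose base is the part of $A$ from $b_{i-1}$
to $b_i$, for $1\le i\le k+1$;
\item a region $C=(x;q_k,\dots,q_1)$ with uncrossed sides, called the core.
\end{itemize}
The first side $e_i$ of $D_i$ lies on $t_i$. Its last side $f_i$ lies on
$t_{i+1}$ if $i\le k$, and $f_{k+1}$ is the last side of $D$.
\end{lemma}
\begin{proof}
A \emph{spoke} is an edge of $T$ with exactly one end on $A$; the other end is
its \emph{tip}. Order the spokes as they are met by a walk along $A$ just inside
$D$, from the first side $f_0$ to the last side. Two spokes $e\le f$ with the
same tip bound a region together with a subpath of $A$, and this region contains
exactly the spokes from $e$ to $f$. Any other tip of these spokes is interior to
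the region, so all its spokes lie between $e$ and $f$.

For $i=1,2,\dots$ let $e_i$ be the spoke following $f_{i-1}$, let $q_i$ be its
tip, let $f_i=q_ib_i$ be the last spoke with this tip, and let $D_i$ be the
region between $e_i$ and $f_i$. We stop when $q_i=x$, that is, when $f_i$ is the
last side, and call this index $k+1$. For $j\le k$, no tip of a spoke in $D_j$
has a spoke after $f_j$. Hence $q_1,\dots,q_k$ are distinct, and for $i\le k$ all
spokes of $q_i$ lie in $D_i$.

Let $t_i$ be the triangle that the walk enters after passing $f_{i-1}$. We claim
that its third vertex is not on $A$. Its second edge at $b_{i-1}$ is then the
next spoke $e_i$, so that $t_i=q_{i-1}q_ib_{i-1}$. For $i=1$ the claim is the
assumption of Case~3. Let $i>1$. The vertex $q_{i-1}$ has an edge outside
$D_{i-1}$, namely the edge $q_{i-2}q_{i-1}$ of $t_{i-1}$. So the edge of $t_i$
that follows $f_{i-1}$ around $q_{i-1}$ is also outside $D_{i-1}$. It is
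therefore not a spoke, which proves the claim.

The pieces $t_1,D_1,\dots,t_{k+1},D_{k+1}$ are glued one to the next along
spokes, and fill the space between the boundary of $D$ and the closed walk
$x,q_1,\dots,q_k,x$. This walk is a cycle or a single edge traversed twice. Its
edges have no end on $A$, so they are uncrossed. It bounds $C$.
\end{proof}

\subsubsection{Placement of Vertices.}
We call $D_i$ a \emph{lens} if $i\le k$ and $b_{i-1}=b_i$, and a \emph{pocket}
otherwise. From now on we read a lens as the region $(b_i;q_i)$, so that its apex
is $b_i$. Choose a page $p'\notin\{p,L,M,R,p_x\}$ and apply induction with the
following requests.
\begin{center}
\begin{tabular}{l@{\qquad}l}
pocket $D_i$, $i\le k$ & $(F;p,M,L,R)$, where $p_x$ replaces $L$ if $i=1$\\
 & and $p_x$ replaces $R$ if $i=k$;\\[2pt]
pocket $D_{k+1}$ & $(F;p,p_x,L,p_w)$;\\[2pt]
core $C$ & $(\{p,L,M,R,p_x\};p',p_x)$;\\[2pt]
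lens $D_i$ & $(\emptyset;p',M)$, where $p$ replaces $M$ if $b_i=a_0$.
\end{tabular}
\end{center}
By (I1), each pocket ends with the vertex with which the next pocket begins.
Concatenate the embeddings of the pockets, identifying these vertices, and call
the result $\Pi$. It begins with $a_0$. If $m\ge1$ it ends with $a_m$, because
outside Case~1 the pocket $D_{k+1}$ is trivial or has $b_k\ne a_m$.

In the embedding of the core, the vertices $q_k,\dots,q_1$ appear in this order.
For each lens $D_i$, replace $q_i$ by the embedding of the lens, which begins
with $q_i$. Call the result $\Sigma$. Finally, insert $\Sigma$ into $\Pi$ directly
after $a_0$. Schematically, the order is
\[
a_0,\ \underbrace{q_k,\dots,q_2,\dots,q_1,\dots}_{\Sigma},\
\underbrace{\dots,b_1,\dots,b_2,\dots,b_k,\dots,a_m}_{\Pi-a_0}.
\]
The edges embedded so far are \emph{old} and keep their pages. They do not
conflict, since each operation inserts one embedding as an interval into another,
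and the two share at most the first vertex of that interval. The only edges of
$\Pi$ that span vertices of $\Sigma$ are those at $a_0$, and they are on page $p$.

\subsubsection{Assigning Edges to Pages.}
The remaining edges of $G_D-x$ are \emph{new}. A new edge either lies in some
$D_i$ and is incident to its apex, or crosses a side of some $D_i$. The sides of
a nontrivial lens are parallel and hence uncrossed. So there are four types.
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
(E1) & the edges of $D_i$ at its apex, & $1\le i\le k$: & page $M$;\\
(E2) & the edge $q_{i-1}u(D_i)$ crossing $e_i$, & $2\le i\le k+1$: & page $L$;\\
(E3) & the edge $q_{i+1}w(D_i)$ crossing $f_i$, & $1\le i\le k-1$: & page $R$;\\
(E4) & the edge $q_{i-1}q_{i+1}$ crossing a trivial lens $D_i$, &
$2\le i\le k-1$: & page $R$.
\end{tabular}
\end{center}
As an exception, all new edges at $a_0$ go on page $p$.

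\begin{lemma}\label{lem:oldnew}
No new edge conflicts with an old edge.
\end{lemma}
\begin{proof}
The old edges at $a_0$ are on $p$ and share an end with every new edge on $p$.
We show that no other old edge spans an end of a new edge on the same page.

An end in $\Pi$ is either a vertex $b_i$, which no edge of $\Pi$ spans, or it is
exposed on that page by (I4) for its pocket. An end in $\Sigma$ is either a
vertex $q_i$ or a neighbor of the apex in a lens $D_i$. By (I3) for the core, no
core edge on $p$, $L$, $M$ or $R$ spans $q_i$ or a vertex of its lens. No lens
edge spans a vertex $q_i$, and the neighbors of the apex of a lens are exposed by
(I4) for that lens.
\end{proof}

\begin{lemma}\label{lem:newnew}
No two new edges conflict.
\end{lemma}
\begin{proof}
The new edges on $p$ share $a_0$; consider the others. Fix one of the types
(E1)--(E3). Edges with the same index $i$ have a common end. The left end of an
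edge with index $i$ is $q_i$ or a vertex of its lens for (E1), $q_{i-1}$ for
(E2), and $q_{i+1}$ for (E3). Its right end lies in $\Pi$ between $b_{i-1}$ and
$b_i$, inclusive. As $i$ grows, the left end moves to the left and the right end
does not. So edges with different indices are nested.

A new edge on $R$ that conflicts with an edge $q_{i-1}q_{i+1}$ of type (E4) must
end at $q_i$. It then passes through $t_i$ or $t_{i+1}$. This is impossible,
because these two triangles form the kite with diagonals $q_{i-1}q_{i+1}$ and
$q_ib_i$.
\end{proof}

It remains to check the four properties. (I1) and (I2) hold by construction. For
(I3) and (I4) we may ignore the new edges and the edges at $a_0$, since they are
on $p$, $L$, $M$, $R$. A vertex of a pocket or of the core is then spanned only
by the edges that span it in the embedding of that region. So (I3) is inherited
from the pockets.

For (I4), the neighbors of $x$ are $a_0$, its neighbors in $C$ and $D_{k+1}$, and
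the other ends of the edges crossing $e_1$ and $f_k$, if any. Such an end is
$u(D_1)$ or $w(D_k)$, or else it is $q_2$ or $q_{k-1}$ and lies on the base of
$C$. Our requests make all these vertices exposed on $p_x$. Next, $u(D)=q_1$.
Finally, $w(D)$ is $w(D_{k+1})$, which is exposed on $p_w$, unless $D_{k+1}$ is
trivial, in which case $w(D)=q_k$. By (I1) no core edge spans $q_1$ or $q_k$.
This completes Case~3 and the proof of Lemma~\ref{lem:region}.\qed

\subsection{Drawing 1-Planar Graphs}

\begin{theorem}\label{th:12}
Twelve pages suffice for a book embedding of any 1-planar graph.
\end{theorem}
\begin{proof}
Components can be embedded one after another, so by Lemma~\ref{lem:normal} we may
assume that $G$ is normal. Its outer triangle bounds a region $D=(x;a_0,a_1)$
with $G_D=G$. Apply Lemma~\ref{lem:region} with any request, place $x$ before all
other vertices, and put its edges on $p_x$. By (I4) there is no conflict.
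\end{proof}

\begin{theorem}\label{th:time}
The book embedding of Theorem~\ref{th:12} can be computed in linear time from a
1-planar embedding.
\end{theorem}
\begin{proof}
We follow the induction. A region is represented by its apex, its sides and its
orientation. We mark the three outer vertices, and we mark each $q_i$ when it is
found. The base of the current region then consists of its marked vertices other
than the apex. So we never construct $T$: with a fixed rule for ties, we can
decide in constant time whether a given edge is a spoke, and find the triangle
after it. Case~1 is recognized in constant time if each edge stores, at both
ends, its position in the rotation and the nearest parallel edge in each
direction.

In Case~3 we find $f_i$, $i\le k$, by turning once around $q_i$, starting at
$e_i$. Each vertex is scanned in this way at most once, as it is afterwards
interior to no region. Each occurrence of Case~1 turns an interior edge into a
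boundary edge. Each occurrence of Case~2 or~3 discards triangles, which are faces
of the skeleton or halves of kites, and creates at most two regions per discarded
triangle. So there are $O(n)$ regions in total. Vertex orders are kept in linked
lists and are combined in constant time per region, and each edge receives its
page once.
\end{proof}

\section{Book Embeddings on Ten Pages}\label{sec:ten}

The construction above is wasteful in two places. Changing them gives the bound
of~\cite{Bra23}.

\begin{theorem}\label{th:10}
Ten pages suffice for a book embedding of any 1-planar graph.
\end{theorem}
\begin{proof}
We prove Lemma~\ref{lem:region} with 10 pages for requests with $|F|\le4$, and
with one more property:
\begin{description}
\item[(I5)] If $u(D)$ is not on $A$, then it precedes $a_1$.
\end{description}
This property is inherited from $D_1$ in Case~1 and is void in Case~2. In Case~3
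it holds because $u(D)=q_1$ lies in $\Sigma$.

\smallskip\noindent
\emph{First change.} Choose $L$ and $M$ outside the request, which names at most
eight pages, and choose $R\notin F\cup\{p,p_x,p_u,L,M\}$. Now $R=p_w$ is
possible. This does no harm. New edges are put on $R$ only in Case~3, and they
span neither the first vertex of $\Sigma$ nor a vertex of $D_{k+1}$. So they do
not span $w(D)$.

\smallskip\noindent
\emph{Second change.} We drop $p_x$ from the set $\{p,L,M,R,p_x\}$ in the request
for the core. It was needed there only for an edge $xq_2$ crossing a trivial lens
$D_1$, and for an edge $xq_{k-1}$ crossing a trivial lens $D_k$. We make these
edges sides of the core, so that (I4) takes care of them.
\begin{itemize}
\item If $xq_2$ crosses $q_1a_0$, add the half-kite $xq_1q_2$ to $C$. Then $q_1$
leaves the base and becomes $w(C)$. We request that it be exposed on $p$, the
page of $q_1a_0$.
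\item If $xq_{k-1}$ crosses $q_kb_k$, add the half-kite $xq_kq_{k-1}$ to $C$.
Then $q_k$ leaves the base and becomes $u(C)$. We put $q_kb_k$ on $L$, or on $p$
if $b_k=a_0$, and request that $q_k$ be exposed on this page.
\end{itemize}
A crossed edge is not a loop and has no parallel edge, so the base of $C$ keeps
at least two vertices when either change is made. A vertex that leaves the base
is interior to $C$, and its only new edge is the one named above. By our requests,
Lemma~\ref{lem:oldnew} remains valid.

In Lemma~\ref{lem:newnew} only the edge $q_kb_k$ on $L$ needs attention. Here
$D_k$ is trivial and $e_{k+1}$ bounds a kite, so the other new edges on $L$ are
of type (E2) with $i\le k-1$. They lie between $q_{k-2}$ and $b_k$. By (I5) for
the core, $q_k$ precedes $q_{k-2}$, so they are nested under $q_kb_k$.

Finally, if $u(D)$ exists, then $t_1$ is half of the kite on the first side. So
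$e_1$ is uncrossed and $q_1$ remains an end of the base of $C$. Likewise, if
$D_{k+1}$ is trivial and $w(D)$ exists, then $q_k$ remains the first vertex of
the base. Hence the arguments for $u(D)$ and $w(D)$ still apply. The theorem now
follows as Theorem~\ref{th:12} did.
\end{proof}

\section{Conclusion}

One induction on discs embeds every 1-planar graph on 12 pages in linear time,
whatever its connectivity, and a small refinement needs only 10 pages. Four pages
are necessary already for some planar graphs~\cite{BKK20,Yan20}, and the exact
value for 1-planar graphs remains open. Our induction keeps the whole base clear
on every page of $F$, although a single base vertex may need only some of these
pages. Can a finer request save further pages? Does a similar induction apply to
graphs with two crossings per edge?

\end{document}
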